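\documentclass{article}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bf Quantum error correction at the highest rate: billiards meet check weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every even $w\ge6$, copies of the fundamental domain of a rhombus billiard are assembled into surface codes on $n$ qubits with check weight $w$, encoding rate tending to $1-4/w$, and distance at least $\log_{w-1}n-O(\log\log n)$. This rate is optimal: for every $w\ge6$, no quantum LDPC family of check weight $w$ and growing distance exceeds it, whether CSS or not. For CSS codes we obtain the finite bound $k/n\le1-4/w+4/(wd)$, and we show that at the optimal rate the distance is at most logarithmic.
\end{abstract}

\section{From billiards to check weights}

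The Gauss--Bonnet theorem counts the handles of a surface by adding up angles. For a billiard in a rational polygon, it gives the genus of the invariant surface on which trajectories lie \cite{zk,rb}. For a surface code \cite{kitaev}, it gives the number of logical qubits in terms of the weights of the checks. We use billiard surfaces to build codes, and then show that a Gauss--Bonnet inequality survives for codes with no underlying surface at all.

Rajpoot, Kumari and Jain \cite{rkj,krj} proposed stacking the genus-two fundamental domain of the $\pi/3$-rhombus in the plane. Their checks have weight at most six, their rate tends to $1/2$, and they quote a growing distance. That distance refers to a selected set of logical operators. With the usual definition it is two, because the corner operators $X_1X_3$ and $Z_1Z_2$ commute with all their checks and anticommute with each other. Their proposal leaves a natural question: how high can the rate be at a given check weight if the minimum distance is to grow, and how fast can the distance then grow?

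Hyperbolic surface codes reach the rate $1-4/w$ at check weight $w$, with distance at least a constant times $\log n$ \cite{fml,zemor,bt}. Surface codes of positive rate and bounded weight cannot exceed logarithmic distance \cite{delfosse}, whereas other LDPC codes attain linear distance \cite{pk}. The best general upper bounds on the rate known to us are those of Wei et al.\ \cite{wei}: $1-3/w$ for stabilizer codes with $d\ge4$, and $(w-3)/(w+1)$ for CSS codes with $d\ge3$. At distance three, non-CSS codes do exceed the CSS bound \cite{banana}. For weight four, Wang et al.\ \cite{wang} prove $kd^2=O(n)$ for CSS codes in which every qubit lies in exactly two checks of each type.

Throughout, an $[[n,k,d]]$ code is a qubit stabilizer code with $k\ge1$ and minimum distance $d$. Its \emph{checks} are a set of stabilizer generators. It has \emph{check weight $w$} if every check $A$ has weight $|A|\le w$. We prove three statements.

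\begin{theorem}\label{t1}
Let $w\ge6$ be even. There is a constant $C$ such that, for every sufficiently large integer $d$, there is a surface code of check weight $w$ on a closed connected orientable surface with distance at least $d$ and
\[
n\le C\,d^{10}(w-1)^d,\qquad \frac kn\ge1-\frac4w-\frac Cd .
\]
\end{theorem}

\begin{theorem}\label{t2}
(a) Every $[[n,k,d]]$ CSS code satisfies
\begin{equation}\label{gb}
k\le\frac14\sum_A\max(|A|-4,\,0)+\frac nd .
\end{equation}
If it has check weight $w\ge4$, then $k/n\le1-4/w+4/(wd)$.

(b) CSS codes of check weight $w\ge5$ with $d\to\infty$ and $k/n\to1-4/w$ have $d\le(2+o(1))\log_{w/4}n$.
\end{theorem}

\begin{theorem}\label{t3}
For all $w\ge6$, $\Delta$ and $\varepsilon>0$ there is a $d_0$ with the following property. Every stabilizer code of check weight $w$, with at most $\Delta$ checks on each qubit and distance at least $d_0$, has $k/n\le1-4/w+2\varepsilon$.
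\end{theorem}

Hyperbolic codes supply the rate $1-4/w$ for odd $w$ as well. Hence, \emph{for every $w\ge6$, the highest limiting rate of an LDPC family of check weight $w$ and growing distance is exactly $1-4/w$}. For weight six the answer is $1/3$, against the earlier bounds $1/2$ (general) and $3/7$ (CSS), and it is attained with the $\pi/3$-rhombus.

\section{Rhombus codes}

Here $w=2m$ with $m\ge3$, and implied constants depend only on $w$. The principle of joining only far-apart places is due to Erd\H os and Sachs \cite{es}. High-girth methods have been used to build hyperbolic surfaces \cite{pw,lp,cai} and translation surfaces \cite{bmm} without short geodesics. For a code, we must control a graph and its dual together, while nearly all faces and vertices keep the size $w$.

\subsection{Tiles from the $\pi/m$-rhombus}

The invariant surface of the $\pi/m$-rhombus consists of $2m$ copies of the rhombus. Cut each along its short diagonal. The triangles around the two acute vertices form two regular $w$-gons, which we call the black and the white \emph{tile}. The sides of both can be numbered $1,\dots,w$ anticlockwise so that side $i$ is glued to side $i$. There are two vertices of degree $w$, and the genus is $m-1$.

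Now give each tile the shape of the regular hyperbolic $w$-gon with angles $\pi/m$. Let $\mathbb T$ be the tessellation of the hyperbolic plane by these tiles. Its edges line up into geodesics, called \emph{walls}, and reflection in a wall is a symmetry. A \emph{track} is a path that lies entirely in the graph of a tiling or entirely in its dual graph. Each edge has length one, and a track may end inside an edge. The \emph{distance} between two sets is the least length of a track joining them.

Call an oriented surface glued from tiles \emph{convex} if it has $w$ corners at every interior vertex and at most $m$ at every boundary vertex. By the local-to-global principle for convexity \cite[Ch.~II.4]{bh}, the universal cover of each component is a convex union of tiles of $\mathbb T$.

Distances in such a convex union are the same as in $\mathbb T$. Indeed, it is an intersection of half-planes bounded by walls. A track in the graph that leaves a wall and returns is longer than the path along the wall, because all edges have the same hyperbolic length. For a dual track, an excursion beyond a wall can be reflected back without changing its length, and the result can be shortened unless the excursion was the whole track.

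\subsection{Stacking the fundamental domain}

Put $L=d^2$ and $N=d^{10}(w-1)^d$. Take $N$ black and $N$ white tiles. For each $i\notin\{m,2m\}$, glue the black sides numbered $i$ to the white sides numbered $i$ by an independent uniformly random permutation. Leave the sides numbered $m$ and $2m$ \emph{open}. Call the result $Y_1$.

Crossing side $i+1$ takes the corner between sides $i,i+1$ to the corner between sides $i+1,i+2$ of the next tile. So every vertex of $Y_1$ lies on the boundary and has exactly $m$ corners. The universal cover of each component is a tree of tiles, which does not depend on the permutations.

Lift a tile $\tau$ to this cover. Let $\Gamma$ be the union of the lift with all boundary paths of length at most $L$ that start at its vertices. Let $\Omega$ be the set of tiles of the cover within distance $d/2$ of $\Gamma$. It is a subtree, and $|\Omega|=O(L(w-1)^{d/2})$. Call $\tau$ \emph{bad} if two tiles of $\Omega$ project to the same tile. Revealing the permutations one value at a time along $\Omega$ gives
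\[
\Pr(\tau\text{ is bad})\le\frac{|\Omega|^2}{N-|\Omega|}=O(d^{-6}).
\]
Fix permutations with $O(N/d^6)$ bad tiles. We make two kinds of cuts and call the resulting convex surface $Y_2$.
\begin{enumerate}
\item Detach every bad tile from all its neighbours.
\item On each boundary circle of $Y_1$, of length $\ell$ say, select $\lceil\ell/L\rceil$ vertices with gaps at most $L$. At each, unglue the edge numbered $1$ or $m+1$.
\end{enumerate}
A circle of length at most $L$ runs along bad tiles only, so $O(N/d^2)$ edges are unglued in total.

A \emph{segment} is a maximal run of consecutive open sides in the boundary of $Y_2$. Segments are disjoint arcs of length at most $L$. A segment is \emph{regular} if it does not touch a bad tile in $Y_1$. The other segments have total length $O(N/d^4)$. Ungluing an edge numbered $1$ or $m+1$ splits the vertex at either end into one corner followed by $m-1$ corners. So, in the boundary orientation, every regular segment has $m-1$ corners at its tail, one at its head, and $m$ at each other vertex.

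The surface $Y_2$ has two properties.
\begin{itemize}
\item[(A)] Every closed track of length less than $d$ is contractible.
\item[(B)] Distinct lifts of a regular segment to the universal cover are at distance at least $d/2$.
\end{itemize}
To see this, note that $Y_1$ and $Y_2$ retract onto their graphs of tiles and glued sides, and the second graph is a subgraph of the first. A non-contractible loop in $Y_2$ is therefore non-contractible in $Y_1$. If a track violating (A) meets a tile $\tau$, lift its two halves from that point. They end at different lifts of one point, so $\tau$ is bad. The track thus lies in a detached tile, where it is contractible, a contradiction. If (B) fails, take $\tau$ along the segment, so that $\Gamma$ contains one of the two lifts. Then $\Omega$ again contains two lifts of one tile, contrary to regularity.

\subsection{Stitching the boundary}

For segments $s,t$, let $D(s,t)$ be their distance in the current surface, infinite if they lie in different components. Call two regular segments $t,t'$ \emph{near} if $D(t,t')<d$, or if some regular segment $s$ still on the boundary has $D(t,s)<d/2$ and $D(s,t')<d/2$. Only $O(L(w-1)^\rho)$ segments lie within distance $\rho$ of a given one. So each segment is near $O(L^2(w-1)^d)$ others.

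\begin{lemma}
Suppose the current surface is convex and satisfies (A) and (B). Glue, head to tail, two regular segments $t,t'$ of equal length that are not near. The new surface is convex, satisfies (A), and satisfies (B) for the remaining regular segments.
\end{lemma}

\begin{proof}
The seam has $2m$ corners at its inner vertices and $(m-1)+1$ at its ends, so convexity is preserved. The new universal cover is a tree of copies of old universal covers, joined along lifts of the seam. Distances inside each copy are unchanged. Two lifted seams bordering the same copy are at distance at least $d/2$. They are at distance at least $d$ if, in that copy, one is a lift of $t$ and the other a lift of $t'$.

Consider two distinct lifts of another regular segment $s$. If they lie in the same copy, the old property (B) applies. If they lie in adjacent copies, a track shorter than $d/2$ between them would give $D(t,s),D(s,t')<d/2$, which is excluded. Otherwise a track between them crosses two seams bordering one copy, and has length at least $d/2$. This proves (B).

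A non-contractible closed track lifts to a periodic track, invariant under a deck transformation $h\ne1$. This transformation preserves no lifted seam, since it would then fix its midpoint. Suppose that $h$ preserves a copy. The periodic track cannot stay beyond a single seam of that copy, so it meets the copy at a point $y$. The distance from $y$ to $hy$ is at least $d$ by the old property (A).

If $h$ preserves no copy, it translates a line of the tree by some $j\ge1$ steps. The length of a period is then at least the sum of $j$ successive distances between seams along that line. For $j\ge2$ this is at least $d$. For $j=1$, successive seams border their common copy as a lift of $t$ and a lift of $t'$, because $h$ respects the two sides of the seam. The length is again at least $d$.
\end{proof}

Apply the lemma as long as possible, and call the result $Y_3$. Any two remaining regular segments of the same length are near. There are at most $L$ lengths, so their total length is $O(L^4(w-1)^d)=O(N/d^2)$. Thus $Y_3$ is convex, satisfies (A), has $2N$ tiles, and has boundary length $\beta=O(N/d^2)$.

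\subsection{Encoding on a closed surface}

Close each boundary circle by a disc, as follows. Attach $m-1$ new edges at every boundary vertex, and join their free ends in a cycle. This creates a ring with one quadrilateral for each boundary edge and $m-2$ triangles for each boundary vertex. Add $d$ further rings of quadrilaterals, and fill the last hole with a zigzag triangulation. Old boundary vertices now have degree at most $(m+1)+(m-1)=w$. New vertices have degree at most five, and new faces have at most four sides.

Property (A) survives. A closed track that misses $Y_3$ lies in a disc. One that meets $Y_3$ and is shorter than $d$ cannot reach a zigzag, and we can push it into $Y_3$ without lengthening it. In the graph, send each ring vertex to the boundary vertex below it. In the dual graph, send the column of faces above a boundary edge to the tile at that edge. Send the $m-2$ columns above a boundary vertex to the successive tiles around that vertex, with repetitions if needed. This is possible because at most $m$ corners meet there.

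Place a qubit on every edge, an $X$-check on every vertex and a $Z$-check on every face. A cycle or dual cycle with fewer than $d$ edges is a sum of contractible closed tracks, so the code has distance at least $d$. The surface $Y_3$ has $wN+\beta/2$ edges and at most $2N+\beta$ vertices, and we added at most $\beta$ discs with $O(\beta d)$ edges. So the number of qubits and the Euler characteristic satisfy
\[
n=wN+O(N/d),\qquad-\chi\ge(w-4)N-O(N/d^2).
\]
Keep a component on which $-\chi/n$ is largest. It encodes $k=2-\chi$ qubits, and Theorem~\ref{t1} follows. \qed

\subsection{Comparison of code distance with hyperbolic codes}

Theorem~\ref{t1} gives distance at least $\log_{w-1}n-O(\log\log n)$. The best explicit guarantee that we can extract from earlier work at these weights and rates is arithmetic. For $w=6,8,12$ the symmetry group of $\mathbb T$ is arithmetic \cite{takeuchi}, and principal congruence covers have hyperbolic systole at least $\frac43\ln n-O(1)$ \cite{ksv}. Dividing by the edge length $2\,\mathrm{arccosh}\cot(\pi/w)$ bounds the code distance from below. The guaranteed coefficients of $\ln n$ are as follows.
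\begin{center}
\begin{tabular}{cccccc}
rhombus & genus of billiard & $w$ & rate & congruence covers & Theorem~\ref{t1}\\\hline
$\pi/3$ & 2 & 6 & $1/3$ & $0.58$ & $0.62$\\
$\pi/4$ & 3 & 8 & $1/2$ & $0.44$ & $0.51$\\
$\pi/6$ & 5 & 12 & $2/3$ & $0.33$ & $0.42$
\end{tabular}
\end{center}

\section{CSS codes}

\subsection{Measuring qubits and striking checks}\label{book}

Discard dependent checks, so that $r=n-k$ remain. If every qubit lay in four checks, we would have $4n\le wr$, which is the desired bound. The task is to deal with qubits that lie in fewer. We remove them in the manner of the peeling decoder for erasures \cite{luby}, using the following bookkeeping. It applies to any stabilizer code, and never changes the code itself.

Write Pauli operators additively, ignoring phases, and let $S$ be the stabilizer. Let $P_x$ denote $P\in\{X,Y,Z\}$ acting on qubit $x$. Initially all qubits are \emph{live} and $M=0$. To \emph{measure} a live qubit $x$ in $P$ is to add $P_x$ to the generators of the space $M$, after which $x$ is no longer live. All elements of $M$ commute.

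We keep a \emph{list} of checks, initially all of them, such that the listed checks and $S\cap M$ together span $S$. The \emph{syndrome} of an operator is the set of listed checks that anticommute with it. Two facts are immediate.
\begin{itemize}
\item[(F1)] If $x$ is live, $e\in M$, and $P_x+e$ has empty syndrome and weight less than $d$, then $P_x+e\in S$.
\item[(F2)] If a sum of distinct listed checks lies in $M$, any one of them may be \emph{struck} from the list.
\end{itemize}

\subsection{Encoding rate}

Let the code be CSS and fix $T<d/2$. We run a process over times $0\le t\le T$. Each check $A$ is \emph{active} until it retires at a time $s_A$, possibly infinite. A retired check is either struck, or is given an element $e_A\in M$ of weight at most $s_A$ with syndrome $\{A\}$. For a live qubit $x$ and $P\in\{X,Z\}$, put
\[
f_{x,P}(t)=1-2t+\sum_{A\text{ anticommuting with }P_x}\min(t,s_A),
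\]
where the sum includes struck checks. This function is continuous and starts at $1$. When it reaches zero we measure $x$ in $P$, treating simultaneous events one at a time. At that moment at most one check in the sum is active, since two would give $f_{x,P}\ge1$. Let $u$ be $P_x$ plus the elements $e_A$ of the retired, listed checks in the sum.

If one check $B$ in the sum is active, then $u$ has syndrome $\{B\}$, and $f_{x,P}(t)=0$ shows that its weight is at most $t$. Retire $B$ with $e_B=u$.

If none is active, then $u$ has empty syndrome and weight at most $2t<d$. By (F1), $u\in S$. As $u$ is not in the old $M$, it is a nonempty sum of listed checks plus an element of the old $S\cap M$. No retired check $A$ occurs in this sum, because $e_A$ commutes with $u$ and with $M$. By (F2), we strike one of the active checks that occur, and retire it.

Each event removes one live qubit and one active check. So live qubits always outnumber active checks by $k$. Let $\deg_t x$ be the number of active checks on $x$. Then
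\[
\sum_{x\text{ live}}(\deg_tx-4)\le\sum_{A\text{ active}}(|A|-4)-4k .
\]
The integral of $\deg_tx-4$ over the time when $x$ is live is the final value of $f_{x,X}+f_{x,Z}-2$, which is at least $-2$. Therefore
\begin{equation}\label{int}
4kT\le2n+\int_0^T\sum_{A\text{ active}}(|A|-4)\,dt .
\end{equation}
Letting $T\to d/2$ gives \eqref{gb}. For check weight $w\ge4$ we get $4k\le(w-4)(n-k)+4n/d$, which completes Theorem~\ref{t2}(a). \qed

Equality holds in \eqref{gb} for the $[[2j,2j-2,2]]$ codes. The inequality also gives $kd\le n$ for every CSS code of check weight four, with no assumption on qubit degrees.

\subsection{Code distance at the optimal rate}

Assume the hypotheses of Theorem~\ref{t2}(b). Suppose $b$ qubits lie in at most one $X$-check or in at most one $Z$-check. All of them are measured by time $1$. So \eqref{int}, with $T=d/3$, gives
\[
(w-4)\,b\,(T-1)\le2n+\big((w-4)r-4k\big)T=o(nT),
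\]
and $b=o(n)$. The total weight of the checks is at most $wr=(4+o(1))n$. Hence all but $o(n)$ qubits lie in exactly two $X$-checks. Regard these qubits as edges of a graph on the $X$-checks.

We now use ball growing \cite{awerbuch}. Fix $1<\mu<w/4$. Around any vertex, take the smallest ball for which the number of edges meeting it is at most $\mu$ times the number inside it. Its radius is at most $\log_\mu n+1$. Delete this ball and repeat. At least a fraction $1/\mu$ of the edges lie inside the deleted balls. So the remaining qubits number at most $(1-1/\mu+o(1))n<k$.

By a dimension count, some nontrivial $Z$-logical operator vanishes on these remaining qubits. It is a sum of fundamental cycles of breadth-first trees of the balls, and one of those cycles must be nontrivial. Thus $d\le2\log_\mu n+3$. Letting $\mu\to w/4$ proves (b). \qed

\section{General stabilizer codes}

A new difficulty appears when exactly three checks act on a qubit, as $X$, $Y$ and $Z$. Every error on it violates two checks, so it cannot be peeled. In surface codes such qubits are twists \cite{bombin,sy}. We use commutation to find a fourth incidence for a twist at another qubit.

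Fix $w\ge6$, $\Delta$ and $\varepsilon<1$. Put $K=\lceil1/\varepsilon\rceil$ and $R=\lceil2\Delta^2/\varepsilon\rceil$. The Tanner graph is the incidence graph of the qubits and the original $r$ independent checks.

\subsection{Classes and coins}

Besides the data of Section~\ref{book}, we maintain the following.

\emph{A graph $G$.} Its vertices are the listed checks and a point $\infty$, with which struck checks are identified. Each edge carries an element of $M$ whose syndrome is the sum of its endpoints, with $\infty$ counted as zero. An edge not ending at $\infty$ joins checks that share a qubit. A component is \emph{light} if it has fewer than $K$ vertices and does not contain $\infty$. Initially $G$ has no edges.

\emph{Classes.} At each qubit $x$, live or measured, some of the checks acting on $x$ are grouped into disjoint nonempty classes of listed checks. Initially each check on $x$ is its own class. The \emph{Pauli of a class} is the sum of the actions of its members on $x$. At a measured qubit, these Paulis all commute with the measured one, and hence with each other. A live qubit is \emph{deficient} if it has at most three classes. It is \emph{mixed} if $X$, $Y$ and $Z$ all occur among the Paulis of its classes.

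\emph{A bound $\lambda$.} Each edge element has weight at most $\lambda$. Two checks in a class are within $G$-distance $\lambda$. A check on $x$ that belongs to no class at $x$ is within $G$-distance $\lambda$ of $\infty$. Initially $\lambda=1$.

Choose a representative of each class at a live qubit $x$. By adding edge elements, we can move every check violated by $P_x$ to its representative or to $\infty$. This gives:
\begin{itemize}
\item[(F3)] For some $e\in M$, the operator $P_x+e$ has weight at most $1+\Delta\lambda^2$, and its syndrome consists of the representatives of the classes whose Paulis anticommute with $P$.
\end{itemize}

\emph{Coins.} Each check starts with $w$ coins, and more may be borrowed from a bank. Each component of $G$ has a purse. We maintain four rules.
\begin{itemize}
\item[(C1)] Each measured qubit has been paid four coins.
\item[(C2)] Each class at a live qubit holds one coin.
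\item[(C3)] Each mixed qubit has a spare coin or a \emph{marked} class. No qubit has two marked classes.
\item[(C4)] Each light component has at least four coins in its purse and its unmarked classes together.
\end{itemize}
Initially, any $j$ mixed qubits meet at least $3j/w$ checks. By Hall's theorem we can mark one check at each mixed qubit so that no check is marked more than $\lceil w/3\rceil$ times. Each check puts one coin on each of its classes and the rest in its purse. Rule (C4) holds because $w-\lceil w/3\rceil\ge4$. This is the only step that needs $w\ge6$.

When a class is deleted or its qubit is measured, its coin goes to the purse of its component if the class is unmarked, and becomes the qubit's spare coin if it is marked. When two classes merge, the union keeps one coin and any mark, and the other coin goes to the purse. Purses are pooled when components join. None of these transfers violates (C4). To \emph{dissolve} a light component is to delete all its classes, after which its purse has at least four coins.

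\subsection{Removing deficient qubits}

Let $x$ be deficient. If $x$ is not mixed, some $P\in\{X,Y,Z\}$ anticommutes with the Pauli of at most one class. We then make one of the first two moves below. If $x$ is mixed, we call it a twist and make the third.

\medskip\noindent\textbf{Loop move.} Suppose $P$ commutes with all classes. Measure $x$ in $P$, and let the bank pay. If $d>1+\Delta\lambda^2$, then (F1) and (F3) show that $\dim(S\cap M)$ increases.

\medskip\noindent\textbf{Peeling move.} Suppose $P$ anticommutes with just one class $\alpha$, with representative $B$. If $B$ is within $G$-distance $2K$ of $\infty$, delete $\alpha$ and do nothing else. Otherwise measure $x$ in $P$, delete $\alpha$, and add an edge from $B$ to $\infty$ carrying the operator of (F3). If the component of $B$ was light, dissolve it and let it pay. If it was not, let the bank pay.

\medskip\noindent\textbf{Twist move.} At every twist, name the classes $\alpha,\beta,\gamma$ so that $\alpha$ and $\beta$ are unmarked. A \emph{flag} is a qubit together with an unordered pair of original checks whose actions on it anticommute. We pair flags in two ways.

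First, any two checks commute, so they occur together in an even number of flags. Pair these up. This pairs every flag.

Second, we pair flags at the same qubit. The number of flags between two distinct classes is even exactly when their Paulis commute. At each measured qubit, and for each two classes there, pair up the flags between them. At each twist, pair up all but one of the flags between $\alpha$ and $\beta$.

Start at the leftover flag of $x$, with checks $B\in\alpha$ and $C\in\beta$, and follow the two pairings alternately. This path ends at a different flag $(x',\{B',C'\})$, which has no partner in the second pairing. We make a move only if the path has at most $R$ flags. Each step keeps the two checks or changes them within their classes. So, with suitable naming, $B'$ is within $G$-distance $R\lambda$ of $B$, and likewise $C'$ of $C$. Use the first case that applies.
\begin{enumerate}
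\item[(i)] One of $B',C'$ lies in no class at $x'$. Then $B$ or $C$ is within $(R+1)\lambda$ of $\infty$. Delete its class at $x$.
\item[(ii)] The checks $B',C'$ lie in the same class at $x'$, or $B,C$ lie in the same light component, or $x'=x$. In the last event, if their classes differ, one of $B',C'$ lies in $\gamma$. In each event two classes at $x$ are within $G$-distance $(2R+1)\lambda+K$. Merge them. The qubit $x$ is then no longer mixed.
\item[(iii)] Otherwise $x'\ne x$, and $B',C'$ lie in distinct classes $\alpha',\beta'$ at $x'$. The qubit $x'$ is live, since its flag had no partner. Measure $x$ in the Pauli of $\gamma$, and add an edge $BC$ carrying the operator of (F3). Merge $\alpha$ with $\beta$; their union has the measured Pauli. Merge $\alpha'$ with $\beta'$, and mark their union if $x'$ has neither a mark nor a spare coin. Pay $x$ with the coins of $\alpha$ and $\beta$, the coin released at $x'$, and the spare or marked coin of $x$.
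\end{enumerate}
In case (iii), the component containing $B$ and $C$ pays three of the coins counted in (C4), and at most one more becomes marked. If this component is light, it was formed from two light components, which had at least eight such coins. So (C4) is preserved. The only qubit that any move can make mixed is $x'$ in (iii), so (C3) is preserved too.

\medskip\noindent\textbf{Striking.} Suppose a sum of distinct listed checks lies in $M$ and includes a check of a light component. Dissolve that component, let it repay four coins to the bank, and strike that check by (F2).

\subsection{Encoding rate}

We proceed in rounds, as long as more than $\varepsilon n$ qubits are deficient. There are at most $\Delta^2n/2$ flags. Distinct alternating paths are disjoint, and each has two ends. So at most $\Delta^2n/R\le\varepsilon n/2$ twists have a path with more than $R$ flags, and at least $\varepsilon n/2$ qubits admit a move.

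A move at $x$ inspects and changes classes, edges and light components only within Tanner distance $5(K+R)$ of $x$. The Tanner graph has bounded degree. We can therefore select at least $cn$ of these qubits whose neighbourhoods of this radius are disjoint, where $c=c(w,\Delta,\varepsilon)>0$. Make their moves, each using the paths of $G$ present at the start of the round. Then strike as long as possible.

By (F3) and the distances stated in the moves, the bound $\lambda$ can be replaced after a round by $c'\lambda^2$, with $c'=c'(w,\Delta,\varepsilon)$. Each move lowers the total number of live qubits and classes at live qubits, which starts at no more than $(\Delta+1)n$. So there are at most $(\Delta+1)/c$ rounds, and $\lambda$ stays below some $\lambda_*(w,\Delta,\varepsilon)$. Take $d_0=2+\Delta\lambda_*^2$. Then every loop move increases $\dim(S\cap M)$.

It remains to bound the debt to the bank. Suppose the bank pays for a peeling move at $B$. The component of $B$ is not light, and $B$ is farther than $2K$ from $\infty$. So the ball of radius $K-1$ around $B$ contains at least $K$ checks. All are farther than $K$ from $\infty$ before the move, and within $K$ after it. Distances in $G$ never increase, so there are at most $r/K$ such moves.

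For the loop moves, consider at the end the space $\mathcal U$ of sets of listed checks whose sum lies in $M$. The listed checks span $S/(S\cap M)$, so
\[
\dim\mathcal U=\dim(S\cap M)-\#\{\text{struck checks}\}\ge\#\{\text{loop moves}\}-\#\{\text{struck checks}\}.
\]
Each such sum commutes with every edge element. Hence each member of $\mathcal U$ is a union of components of $G$ that do not contain $\infty$. None of these components is light, because no further striking is possible. Thus $\dim\mathcal U\le r/K$.

The net debt is therefore at most $8r/K\le8\varepsilon n$. At the end, every qubit that is not deficient accounts for at least four coins, by (C1) and (C2). Hence
\[
4(1-\varepsilon)n\le wr+8\varepsilon n,\qquad\text{so}\qquad\frac kn=1-\frac rn\le1-\frac4w+2\varepsilon .
\]
This proves Theorem~\ref{t3}. \qed

\section{Concluding remarks}

The billiard domain chosen in \cite{rkj} does lead to codes of unsurpassed rate for their check weight, once its copies are joined far apart. With growing distance, the $\pi/3$-rhombus gives the rate $1/3$, and no LDPC family of weight six does better. The rate $1/2$ requires weight at least eight, and the $\pi/4$-rhombus attains it. Among CSS codes of the same weight and limiting rate, the distance of the rhombus codes is optimal up to a constant factor, which tends to two as $w$ grows.

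These results have limits. The rhombus codes are not geometrically local in the plane, and no family with positive rate and growing distance can be \cite{bpt}. Their construction is probabilistic and asymptotic, and we make no claim about small block lengths. The value of $d_0$ in Theorem~\ref{t3} is very large. For weights four and five, we have proved the bound $1-4/w$ only for CSS codes. The non-CSS case of these two weights remains open, as does the best coefficient of $\log n$ in the distance.

\end{document}
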